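\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{A Clifford theorem for the number of maximal subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

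\begin{abstract}
Let $E$ be a rank $2$ vector bundle with Segre invariant $s\geq 0$ on a smooth projective curve of genus $g$. We show that if $E$ has finitely many line subbundles of maximal degree, then it has at most $2^{s+1}$, whatever the genus. The bound is attained for every $0\leq s\leq g-1$. For $1\leq s\leq g-2$ it is attained only on hyperelliptic curves, and we describe all the bundles attaining it. The bound is a special case of a sharp estimate for the degrees of the components of the Quot scheme of rank one subsheaves, valid even when this scheme is non-reduced or has excess dimension. In particular, the sections of self-intersection $s$ on any ruled surface form at most $2^{s+1}$ irreducible families. We also give a bound independent of the genus for subbundles of any rank in a semistable bundle of any rank.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the number of maximal subbundles of a vector bundle on a curve, when neither the bundle nor the curve is assumed to be general. Let $E$ be a bundle of rank $2$ and degree $d$ on a curve $C$ of genus $g$, and let $e$ be the largest degree of a line subbundle of $E$. The \emph{Segre invariant} of $E$ is $s=d-2e$, and we write $m(E)$ for the number of line subbundles of degree $e$. Thus $s$ is the least self-intersection of a section of the ruled surface $\PP E$, and $m(E)$ is the number of sections attaining it. The problem we solve is to find the largest finite value of $m(E)$ for each $g$ and $s$.

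Recall that $s\leq g$ \cite{Nag}, that $m(E)=1$ when $s<0$, and that $m(E)$ is infinite when $s=g$ \cite{Mar}. When $s=g-1$ and $E$ is general, $m(E)=2^g$ \cite{Seg}, \cite{Ghi}, \cite{Lan}. This count has been extended to general bundles of higher rank \cite{Oxb}, \cite{OT}, \cite{LNe}, \cite{Hol}, and recently to singular curves \cite{Deb}. In each case the answer is an intersection number on a Quot scheme of expected dimension zero. In the remaining range $0\leq s\leq g-2$ the expected dimension is negative, and $m(E)$ is not deformation invariant. A general stable bundle with such a Segre invariant has only one maximal subbundle (\cite{LNe}, Theorem~2.3), but special bundles have more. Their study was begun by Maruyama \cite{Mar} and continued by Lange and Narasimhan \cite{LNa}, who interpreted maximal subbundles as secant spaces and analysed small values of $s$ and $g$. For arbitrary $s$, I know of no earlier bound better than $2^g$. Popa and Roth \cite{PR} bounded the \emph{dimension} of a Quot scheme independently of the genus, and the results below may be viewed as a counterpart for its \emph{degree}.

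We will see in \S\ref{section:maximal} that
$$m(E)\leq 2^{s+1}$$
whenever $s\geq 0$ and $m(E)$ is finite, and that this is the best possible bound for every $0\leq s\leq g-1$ (Theorem~\ref{thm:main}). As in Clifford's theorem, equality occurs on every curve at the two ends of the range, and only on hyperelliptic curves in between. There the extremal bundles are, up to twist, elementary modifications of the trivial bundle at $s+2$ points, and their maximal subbundles correspond to the subsets of these points of odd cardinality.

The inequality is proved in \S\ref{section:components}, in a stronger form which applies to subsheaves of any degree and to components of any dimension (Theorem~\ref{thm:ranktwo}). We follow each component of the Quot scheme through the maps $S\mapsto S(-p)$ until the degree is so negative that the Quot scheme is a projective bundle over the Jacobian. Comparisons of this kind between consecutive degrees are used in \cite{FHL} to bound dimensions, and in \cite{MO}, \cite{Gil} to construct and compute virtual classes. Here we keep track of the actual components, and of their intersection numbers with two classes $a$ and $\theta$. Whenever the dimension grows by exactly one we may insert a factor of $\theta$, and in rank $2$ each such factor halves the final bound. This is what replaces $2^g$ by $2^{s+1}$.

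In \S\ref{section:higherrank} the same argument gives a bound independent of the genus for subbundles of any rank in a semistable bundle of any rank. That bound is not sharp in rank greater than $2$.

\subsection*{Conventions} The ground field is $\CC$, and $C$ is a smooth connected projective curve of genus $g$. A \emph{component} is an irreducible component with its reduced structure. Projective bundles parameterize lines. We write $\mu$ for the slope of a bundle and $\eta\in\H^2(C)$ for the class of a point. Pullbacks of bundles and of cohomology classes are usually suppressed.

\section{Quot schemes} \label{section:quot}

Let $E$ be a vector bundle of rank $N\geq 2$ and degree $d$ on $C$. Let $\Quot^e E$ be the projective scheme of subsheaves $S\subset E$ of rank one and degree $e$. Its tangent space at $S$ is $\Hom(S,E/S)$ (\cite{HL}, 2.2.7), and its \emph{expected dimension} is
$$\chi(S^\lor\otimes E/S)=d-Ne-(N-1)(g-1).$$
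Each $S$ can be written uniquely as $L(-D)$, where $L\subset E$ is a line subbundle and $D$ is the divisor of zeros of $S\to E$.

\subsection{Tautological classes} \label{section:classes}
Let $\cS\to E$ be the universal subsheaf on $\Quot^eE\times C$, and let $\cS_p$ be the restriction of $\cS$ to $\Quot^eE\times\{p\}$. The cohomology class $a:=c_1(\cS_p^\lor)$ does not depend on $p$. Let $\theta$ be the pullback of the theta class under the natural map $\Quot^eE\to\Pic^eC$.

Let $\cL$ be a Poincar\'e bundle on $\Pic^eC\times C$ which is trivial over one point of $C$, and let $\pi$ be the projection to $\Pic^eC$. We use the following facts from \cite{Gil}, Theorems~2.2 and~2.5 (for trivial $E$ see also \cite{MO}). For $e\ll0$, the scheme $\Quot^eE$ is the projective bundle $\PP\,\pi_*(\cL^\lor\otimes E)$ over $\Pic^eC$, it has the expected dimension, $a=c_1(\O(1))$, and
\begin{equation} \label{eq:stable}
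\int_{\Quot^eE}\theta^i\,a^{\dim\Quot^eE-i}=\frac{g!}{(g-i)!}\,N^{g-i}\qquad(0\leq i\leq g).
\end{equation}

The next lemma is a form of the well-known ampleness of dual Picard bundles \cite{FL}.

\begin{lem} \label{lem:ample}
For every $e$, the class $a$ is ample on $\Quot^eE$.
\end{lem}

\begin{proof}
Let $Z$ be an irreducible subvariety of positive dimension. By the Nakai--Moishezon criterion and induction on $\dim Z$, it is enough to find a nonzero section of some $\cS_p^\lor|_Z$ which vanishes somewhere. Choose distinct $S,S'\in Z$.

If their saturations differ, choose $p$ where their images in the fiber $E_p$ are distinct lines. A linear form on $E_p$ killing the first line but not the second gives the section.

If their saturations agree, choose $p$ where $S\to E$ vanishes to higher order than $S'\to E$. Let $\nu$ be the least order of vanishing at $p$ of a member of $Z$. Over $Z$ the universal map factors through $E(-\nu p)$, and a general linear form on the fiber of $E(-\nu p)$ at $p$ gives the section.
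\end{proof}

\subsection{Mixed degrees}
Let $X$ be an irreducible projective variety of dimension $x$ with a morphism to $\Quot^eE$. For $0\leq i\leq g$ set
$$\delta_i(X):=\frac{(g-i)!}{g!}\int_X\theta^i a^{x-i},$$
with the convention that $\delta_i(X)=0$ if $i>x$. These numbers are nonnegative. If $X$ is a subvariety, then $\deg X:=\delta_0(X)$ is a positive integer by Lemma~\ref{lem:ample}. Moreover $\delta_i(X)=0$ in that case exactly when the image of $X$ in $\Pic^eC$ has dimension less than $i$, because the theta class is ample on $\Pic^eC$. In this notation \eqref{eq:stable} reads
\begin{equation} \label{eq:stable2}
\delta_i(\Quot^eE)=N^{g-i}\qquad(e\ll0).
\end{equation}

We need a version of the refined B\'ezout theorem (cf.\ \cite{Ful}, \S12.3).

\begin{lem} \label{lem:bezout}
Let $W\subset\Quot^eE$ be an irreducible subvariety and let $k\geq1$. Let $Y\subset W$ be the common zero set of a collection of sections of line bundles on $W$, each of class $ka$. Then
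$$\sum_Z k^{\dim Z}\,\delta_i(Z)\leq k^{\dim W}\,\delta_i(W),$$
where $Z$ runs over the components of $Y$.
\end{lem}

\begin{proof}
We use induction on $\dim W$. There is nothing to prove if $Y=W$ or $Y=\emptyset$. Otherwise one of the sections cuts out a divisor $\sum m_\alpha W_\alpha$ on $W$, and $\sum m_\alpha\delta_i(W_\alpha)\leq k\,\delta_i(W)$. Every component of $Y$ is a component of some $Y\cap W_\alpha$, so the result follows from the induction hypothesis for the $W_\alpha$.
\end{proof}

\subsection{Twisting by a point} \label{section:twisting}
Consider the finite morphism
$$\iota:\Quot^eE\times C\to\Quot^{e-1}E,\qquad(S,p)\mapsto S(-p).$$
For fixed $p$, the map $\iota_p$ is a closed embedding which preserves $a$ and $\theta$. A family of maps $S\to E$ extends to $S(p)$ exactly when it vanishes along $p$. Hence the image of $\iota_p$ is the zero scheme of the universal section of
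$$\cS_p^\lor\otimes E_p\cong(\cS_p^\lor)^{\oplus N}.$$
For a component $Z$ of $\Quot^eE$, set $Z^+:=\iota(Z\times C)$. This is an irreducible subvariety of dimension $\dim Z+1$.

\begin{lem} \label{lem:unique}
If $Z_1$ and $Z$ are components of $\Quot^eE$ with $Z_1^+\subset Z^+$, then $Z_1=Z$.
\end{lem}

\begin{proof}
Let $S\in Z_1$. For each $p\in C$ there is a $q\in C$ such that $S(q-p)$ is a subsheaf of $E$ belonging to $Z$. If $q=p$ for some $p$, then $S\in Z$. Otherwise $q$ is always one of the finitely many zeros of $S\to E$, so one $q$ serves for infinitely many $p$. The whole curve $p\mapsto S(q-p)$ then lies in $Z$, and taking $p=q$ again gives $S\in Z$.
\end{proof}

\begin{lem} \label{lem:theta}
If $Z$ is a component of $\Quot^eE$, then $\delta_{i+1}(Z^+)\geq\delta_i(Z)$ for $0\leq i<g$.
\end{lem}

\begin{proof}
For any $X\to\Quot^eE$ of dimension $x$ as above, set
$$F_X:=\sum_{i=0}^{\min(g,x)}\delta_i(X)\,\frac{u^i}{i!}\,\frac{v^{x-i}}{(x-i)!}\ \in\ \QQ[u,v]/(u^{g+1}).$$
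Map $X\times C$ to $\Quot^{e-1}E$ by $\iota$. We claim that
\begin{equation} \label{eq:F}
F_{X\times C}=(u+v)F_X.
\end{equation}
We have $\iota^*a=a+\eta$. By Poincar\'e's formula (\cite{ACGH}, I.5), $\theta^i/i!$ is the class of the locus $W_{g-i}$ of effective line bundles of degree $g-i$. For $1\leq i\leq g$ the addition map $W_{g-i}\times C\to W_{g-i+1}$ has degree $g-i+1$, so the pushforward of $\iota^*\theta^i$ to $X$ is $i(g-i+1)\theta^{i-1}$. Therefore, for $0\leq i\leq\min(g,x+1)$,
$$\int_{X\times C}\iota^*(\theta^ia^{x+1-i})=i(g-i+1)\int_X\theta^{i-1}a^{x+1-i}+(x+1-i)\int_X\theta^ia^{x-i},$$
where a term with coefficient zero is omitted. This says that
$$\delta_i(X\times C)=i\,\delta_{i-1}(X)+(x+1-i)\,\delta_i(X),$$
which is \eqref{eq:F}.

Now let $l$ be the number of zeros of a general member of $Z$. Then $Z$ lies in the image of $\Quot^{e+l}E\times\Sym^lC$. Being a component, it is the image of $Y\times\Sym^lC$ for some component $Y$ of $\Quot^{e+l}E$, and a general member of $Y$ is a subbundle. The maps $Y\times C^l\to Z$ and $Y\times C^{l+1}\to Z^+$ thus have degrees $l!$ and $(l+1)!$. By \eqref{eq:F},
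$$F_Z=\frac{(u+v)^l}{l!}\,F_Y,\qquad F_{Z^+}=\frac{(u+v)^{l+1}}{(l+1)!}\,F_Y.$$
It follows that
$$\frac{\partial F_{Z^+}}{\partial u}-F_Z\equiv\frac{(u+v)^{l+1}}{(l+1)!}\,\frac{\partial F_Y}{\partial u}\pmod{u^g}.$$
The right side has nonnegative coefficients, which gives the inequality for $i\leq\dim Z$. For $i>\dim Z$ it is trivial.
\end{proof}

\section{Counting Components} \label{section:components}

In this section we compare the components of $\Quot^eE$ with the projective bundle obtained in very negative degree. No stability assumption is needed.

\subsection{Chains} \label{section:chains}
For every $e$ and every component $Z$ of $\Quot^eE$, choose a component $Z'$ of $\Quot^{e-1}E$ containing $Z^+$. Since $\iota_p(Z)$ is a component of the zero set of $N$ sections of a line bundle on $Z'$, we have
\begin{equation} \label{eq:growth}
\dim Z+1\leq\dim Z'\leq\dim Z+N.
\end{equation}

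\begin{defn}
The step from $Z$ to $Z'$ is \emph{slow} if $\dim Z'=\dim Z+1$, that is, if $Z'=Z^+$. The \emph{chain} of $Z$ is the sequence $Z,Z',Z'',\dots$, and $\tau(Z)$ is the number of slow steps in it.
\end{defn}

The number $\tau(Z)$ is finite, because for $e\ll0$ every step raises the dimension by $N\geq2$. Fix an integer $I$ with $0\leq I\leq g$, and define the \emph{weight} of a component $Z$ to be
$$w(Z):=\delta_i(Z),\qquad\text{where } i=\max(0,\,I-\tau(Z)).$$

\begin{prop} \label{prop:weights}
For every component $W$ of $\Quot^{e-1}E$ we have
\begin{equation} \label{eq:step}
\sum_{Z\,:\,Z'=W}w(Z)\leq w(W).
\end{equation}
Consequently, for every $e$, the total weight of the components of $\Quot^eE$ is at most $N^{g-I}$. In particular,
\begin{equation} \label{eq:basic}
\sum_{\tau(Z)\geq I}\deg Z\leq N^{g-I}.
\end{equation}
\end{prop}

\begin{proof}
The varieties $\iota_p(Z)$ with $Z'=W$ are distinct components of the zero set in $W$ of $N$ sections of $\cS_p^\lor$. Lemma~\ref{lem:bezout} with $k=1$ gives
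\begin{equation} \label{eq:bezoutstep}
\sum_{Z\,:\,Z'=W}\delta_i(Z)\leq\delta_i(W)\qquad(0\leq i\leq g).
\end{equation}
If no step into $W$ is slow, then $\tau(Z)=\tau(W)$ for each $Z$ in the sum, and \eqref{eq:step} is a case of \eqref{eq:bezoutstep}.

Suppose instead that $W=Z^+$ for some component $Z$. By Lemma~\ref{lem:unique} the sum has the single term $w(Z)$, and $\tau(Z)=\tau(W)+1$. If $\tau(W)<I$, then \eqref{eq:step} is Lemma~\ref{lem:theta} with $i=I-\tau(Z)$. If $\tau(W)\geq I$, then \eqref{eq:step} is \eqref{eq:bezoutstep} with $i=0$.

Thus the total weight does not decrease as $e$ decreases. For $e\ll0$ there is one component, it has $\tau=0$, and its weight is $N^{g-I}$ by \eqref{eq:stable2}.
\end{proof}

\subsection{Rank two}
Suppose that $N=2$ and set $s:=d-2e$. Each step raises the expected dimension by $2$. By \eqref{eq:growth}, a slow step lowers the excess dimension by one and any other step leaves it unchanged. The excess is eventually zero, so for a component $Z$ of $\Quot^eE$,
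\begin{equation} \label{eq:tau}
\tau(Z)=\dim Z-(s+1-g).
\end{equation}

\begin{thm} \label{thm:ranktwo}
Let $E$ be any vector bundle of rank $2$ and degree $d$ on $C$, let $s=d-2e$, and let $0\leq z\leq s+1$. Then the components $Z$ of $\Quot^eE$ satisfy
$$\sum_{\dim Z\geq z}\deg Z\leq2^{s+1-z}.$$
\end{thm}

\begin{proof}
Take $I=\max(0,\,g-1-s+z)$, which is at most $g$. By \eqref{eq:tau}, every component of dimension at least $z$ has $\tau(Z)\geq I$. Now apply \eqref{eq:basic} and note that $g-I\leq s+1-z$.
\end{proof}

The sections of $\PP E\to C$ with self-intersection $d-2e$ are the line subbundles of degree $e$, and these form an open subset of $\Quot^eE$. Taking $z=0$ we obtain:

\begin{corollary}
On a geometrically ruled surface over a curve of any genus, the sections of self-intersection $s\geq0$ form at most $2^{s+1}$ irreducible families.
\end{corollary}

\begin{rem}
The constant in Theorem~\ref{thm:ranktwo} cannot be lowered. Suppose that $g=s+1-z\geq2$ and that $E$ is general. Then $\Quot^eE$ is smooth of the expected dimension $z$ (\cite{LNe}, Lemma~3.3), and its degree is $2^g$ (\cite{Gil}, Theorem~2.5).
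\end{rem}

To study the case of equality we will need to know when \eqref{eq:step} is strict. For a line subbundle $L\subset E$, write $\cN_L:=L^\lor\otimes E/L$. If $S=L(-D)$, then $E/S\cong L/S\oplus E/L$, so
\begin{equation} \label{eq:tangent}
\begin{aligned}
\dim\Hom(S,E/S)&=\deg D+h^0(\cN_L(D)),\\
\Ext^1(S,E/S)&=\H^1(\cN_L(D)).
\end{aligned}
\end{equation}

\begin{lem} \label{lem:strict}
Let $N=2$, and let $Z$ be a component with $w(Z)>0$ whose general member $S$ has $\Ext^1(S,E/S)\neq0$. If the step from $Z$ to $W:=Z'$ is not slow, then the inequality \eqref{eq:step} for $W$ is strict.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:unique}, $W$ is not of the form $Z_1^+$ for any component $Z_1$. So no step into $W$ is slow, and $W$ is not contained in the image of $\iota$. As $\iota$ is finite, $\dim\iota^{-1}(W)<\dim W$. For general $p$, the two sections of $\cS_p^\lor$ defining the image of $\iota_p$ therefore meet properly on $W$. Their intersection is an effective cycle of class $a^2\cap[W]$, in which $\iota_p(Z_1)$ occurs for each $Z_1$ with $Z_1'=W$. It is enough to show that $\iota_p(Z)$ occurs with multiplicity at least two.

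Suppose the multiplicity is one. By \cite{Ful}, Proposition~7.2, $W$ is smooth at a general point $S(-p)$ of $\iota_p(Z)$, and the two sections have independent differentials there. The differentials are then also independent on the tangent space to $\Quot^{e-1}E$. Since the zero scheme of the sections is $\iota_p(\Quot^eE)$, we get
$$\dim\Hom(S(-p),E/S(-p))=\dim\Hom(S,E/S)+2.$$
On the other hand, write $S=L(-D)$. Since $h^1(\cN_L(D))>0$ and the pair $(S,p)\in Z\times C$ is general, we have $h^0(\cN_L(D+p))=h^0(\cN_L(D))$. By \eqref{eq:tangent} the two dimensions differ by one, a contradiction.
\end{proof}

\section{Maximal Subbundles} \label{section:maximal}

Throughout this section $E$ has rank $2$. We first construct the extremal bundles, and then prove that there are no others.

\subsection{Hyperelliptic curves}
Let $p_1,\dots,p_n$ be distinct points of $C$, and let $\lambda_1,\dots,\lambda_n\in\PP^1$ be lines in $\CC^2$. Let $E(p,\lambda)$ be the sheaf of rational sections of $\O_C^{\oplus2}$ which are regular away from the $p_\nu$, and have at most a simple pole at $p_\nu$ with polar coefficient in $\lambda_\nu$. It is a vector bundle of degree $n$.

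The line subbundles of $E(p,\lambda)$ correspond to morphisms $\phi:C\to\PP^1$. The subbundle $L_\phi$ is the saturation of $\phi^*\O(-1)\subset\O_C^{\oplus2}$, so
\begin{equation} \label{eq:degree}
\deg L_\phi=\#\{\nu:\phi(p_\nu)=\lambda_\nu\}-\deg\phi.
\end{equation}

Now let $C$ be hyperelliptic, with double cover $f:C\to\PP^1$, and set $x_\nu:=f(p_\nu)$. For a morphism $\psi:\PP^1\to\PP^1$ let
$$A(\psi):=\{\nu:\psi(x_\nu)=\lambda_\nu\}.$$

\begin{defn}
The data $(p,\lambda)$ are \emph{interpolating} if every subset of $\{1,\dots,n\}$ of odd cardinality $2l+1$ is equal to $A(\psi)$ for some $\psi$ of degree $l$.
\end{defn}

\begin{prop} \label{prop:examples}
Let $C$ be hyperelliptic and let $2\leq n\leq g+1$. The bundle $E(p,\lambda)$ has Segre invariant $n-2$ and exactly $2^{n-1}$ maximal subbundles if and only if $(p,\lambda)$ is interpolating. General data are interpolating.
\end{prop}

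\begin{proof}
Two maps $\PP^1\to\PP^1$ of degree $l$ which agree at $2l+1$ distinct points are equal, because their graphs have intersection number $2l$. Note also that the Segre invariant is $n-2$ exactly when the maximal degree of a line subbundle is $1$.

Either of the two conditions in the statement forces the $\lambda_\nu$ to be distinct, as one sees from constant maps. We may therefore assume this. For any $\psi$, the points $x_\nu$ with $\nu\in A(\psi)$ are then distinct.

Suppose $\deg L_\phi\geq1$. By \eqref{eq:degree}, $\deg\phi\leq n-1\leq g$. Hence $\phi$ factors through $f$: otherwise $(\phi,f)$ would map $C$ birationally to a curve of arithmetic genus $\deg\phi-1<g$ in $\PP^1\times\PP^1$. Write $\phi=\psi f$ and $l=\deg\psi$, so that
$$\deg L_\phi=\#A(\psi)-2l.$$
If the data are interpolating, then $\psi$ coincides with the map attached to any $2l+1$ elements of $A(\psi)$. So $\#A(\psi)=2l+1$, and the maximal degree is $1$. Whenever the maximal degree is $1$, the assignment $\psi\mapsto A(\psi)$ is an injection from the set of maximal subbundles to the set of $2^{n-1}$ subsets of odd cardinality. It is a bijection exactly when the data are interpolating. This proves the equivalence.

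Finally, fix distinct $x_\nu$ and a subset $A$ of cardinality $2l+1$. The maps of degree $l$ form a variety of dimension $2l+1$. Evaluation at the points indexed by $A$ maps this variety injectively to $(\PP^1)^A$, hence dominantly. So for general $\lambda$ there is a $\psi$ of degree $l$ with $A\subset A(\psi)$. It depends only on the $\lambda_\nu$ with $\nu\in A$, so $A=A(\psi)$ when the other $\lambda_\nu$ are general.
\end{proof}

\subsection{The Clifford theorem}

\begin{thm} \label{thm:main}
Let $C$ be a smooth projective curve of genus $g$ and let $s\geq0$.
\begin{enumerate}
\item If a rank $2$ bundle $E$ on $C$ has Segre invariant $s$ and $m(E)$ is finite, then $m(E)\leq2^{s+1}$.
\item If $C$ is hyperelliptic and $s\leq g-1$, then some bundle on $C$ attains this bound.
\item Let $1\leq s\leq g-2$. A bundle $E$ attains the bound if and only if $C$ is hyperelliptic and $E$ is the tensor product of a line bundle with a bundle $E(p,\lambda)$, where $(p,\lambda)$ is interpolating and $n=s+2$.
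\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is the case $z=0$ of Theorem~\ref{thm:ranktwo}. Part (2) and the ``if'' statement in (3) follow from Proposition~\ref{prop:examples}.

For the converse, assume that $1\leq s\leq g-2$ and $m(E)=2^{s+1}$. Let $e$ be the maximal degree and set $j:=g-1-s$, so that $1\leq j\leq g-2$. Every nonzero map to $E$ from a line bundle of degree $e$ is the inclusion of a maximal subbundle. Since there are finitely many of these, $h^0(L^\lor\otimes E)=1$ for each maximal $L$. In particular, distinct maximal subbundles are not isomorphic. Set
\begin{align*}
B&:=\{M\in\Pic^{e-j}C:\Hom(M,E)\neq0\},\\
B_L&:=\{L(-D):D\in\Sym^jC\}\subset B.
\end{align*}
Each $B_L$ is irreducible of dimension $j$.

\medskip\noindent
\emph{Step 1. For every maximal $L$ we have $h^0(\cN_L)=0$. Moreover $B$ is the union of the $B_L$ and a closed set of dimension less than $j$.}

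Use the weights of \S\ref{section:chains} with $I=j$. By \eqref{eq:tau}, each point $L$ of $\Quot^eE$ has $\tau=j$ and weight $1$. The total weight in degree $e$ is therefore already equal to its upper bound $2^{g-j}$. So \eqref{eq:step} is an equality for every $W$ in degree less than $e$.

Every component in the chain of $L$ has positive weight, by \eqref{eq:step}. Suppose its term in degree $e-t$ is $\{L(-D):D\in\Sym^tC\}$, with $t<h^1(\cN_L)$. Then $h^1(\cN_L(D))>0$, so the next step is slow by \eqref{eq:tangent} and Lemma~\ref{lem:strict}. By induction the first $h^1(\cN_L)$ steps are slow. But $h^1(\cN_L)=j+h^0(\cN_L)$ by Riemann--Roch, and there are only $j$ slow steps. Hence $h^0(\cN_L)=0$.

The $2^{s+1}$ varieties $\{L(-D):D\in\Sym^jC\}$ are thus distinct components of $\Quot^{e-j}E$, and they carry all of the weight. Any other component $W$ has $\delta_i(W)=0$ for some $i\leq j$, so its image in $\Pic^{e-j}C$ has dimension less than $j$.

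\medskip\noindent
\emph{Step 2. Call distinct maximal subbundles $L,L'$ adjacent if $B_L\cap B_{L'}$ is nonempty and has dimension at least $j-1$. The resulting graph is connected.}

We use the connectedness theorem of Fulton and Lazarsfeld \cite{FL}. It implies that if $V\to V'$ is a map of vector bundles on an irreducible projective variety $X$, with $V^\lor\otimes V'$ ample and $\dim X>\rk V'-\rk V+1>0$, then the locus where the map is not injective on fibers is connected.

Let $D_0$ be a reduced divisor of large degree on $C$. Then $B$ is the locus where
$$V:=\pi_*(\cL^\lor\otimes E(D_0))\longrightarrow V':=\pi_*(\cL^\lor\otimes E(D_0)|_{D_0})$$
is not injective. Here $\PP V=\Quot^{e-j}E(D_0)$, so $V^\lor$ is ample by Lemma~\ref{lem:ample}. The bundle $V'$ is a direct sum of numerically trivial line bundles, so $V^\lor\otimes V'$ is ample. By Riemann--Roch,
$$\rk V'-\rk V+1=1-(s+2j+2-2g)=s+1.$$

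Let $X\subset\Pic^{e-j}C$ be a general complete intersection of $j-1$ very ample divisors. It is irreducible of dimension $s+2$, so $X\cap B$ is connected. By Step 1, $X\cap B$ is the union of the nonempty curves $X\cap B_L$ and a finite set. It is therefore the union of these curves. Two of them meet only if the corresponding subbundles are adjacent, which proves the claim.

\medskip\noindent
\emph{Step 3. If $L$ and $L'$ are adjacent, then $L(-p)\cong L'(-p')$ for some $p,p'\in C$.}

We use twice the following standard fact.
\begin{itemize}
\item[($*$)] Let $P$ be a line bundle with $\deg P+k\leq g-1$. If $P(D)$ is effective for all $D\in\Sym^kC$, then $P$ is effective.
\end{itemize}
Indeed $h^1(P)\geq k$, so a general $D$ lowers $h^1$ by $k$ and leaves $h^0$ unchanged.

Choose an irreducible closed subset $T\subset B_L\cap B_{L'}$ of dimension $j-1$. The determinant of $L\oplus L'\to E$ has $s\geq1$ zeros, so $L$ and $L'$ have the same fiber at some point $q$. Each $M\in T$ has two independent maps to $E$, one through $L$ and one through $L'$. A nontrivial combination of them vanishes at $q$, so $\Hom(M(q),E)\neq0$. Hence $B$ contains the irreducible closed set
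$$\{M(q-x):M\in T,\ x\in C\}.$$
This set has dimension $j$, because $C$ generates its Jacobian and $\dim T<g$. By Step 1 it equals $B_{L''}$ for some maximal subbundle $L''$.

For $M\in T$, apply ($*$) with $k=1$ to $P=L''\otimes M^\lor(-q)$. We find that
$$T\subset\{L''(-q-D):D\in\Sym^{j-1}C\},$$
and equality holds for dimension reasons. Since $T\subset B_L$, we may now apply ($*$) with $k=j-1$ to the degree one line bundle $P=L\otimes(L'')^\lor(q)$. This gives $L(-p)\cong L''(-q)$ for some $p$. In the same way $L'(-p')\cong L''(-q)$ for some $p'$.

\medskip\noindent
\emph{Step 4. The curve $C$ is hyperelliptic.}

Call $M\in\Pic^{e-1}C$ \emph{shared} if it has nonzero maps to at least two maximal subbundles. In this case $h^0(M^\lor\otimes E)=2$. For if there were three independent maps, then one would vanish at any given $q\in C$, and all the $M(q)$ would be maximal subbundles. The evaluation map $M^{\oplus2}\to E$ is generically an isomorphism, and its determinant has $s+2$ zeros. A maximal subbundle receiving a nonzero map from $M$ is isomorphic to $M(q)$ for one of these zeros $q$. So $M$ is shared by at most $s+2$ maximal subbundles.

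Since $s\geq1$, we have $2^{s+1}>s+2$. By Steps 2 and 3, some maximal subbundle $L$ must therefore receive maps from two different shared bundles $L(-p_1)$ and $L(-p_2)$. Let $\sigma_0$ be a nonzero section of $L^\lor\otimes E$. For $i=1,2$, let $\sigma_i$ be a section of $L^\lor\otimes E(p_i)$ independent of $\sigma_0$. Then $\sigma_i$ has a pole at $p_i$, so $\sigma_0,\sigma_1,\sigma_2$ span a three dimensional subspace
$$U\subset\H^0(L^\lor\otimes E(p_1+p_2)).$$

The three products $\sigma_0\wedge\sigma_1$, $\sigma_0\wedge\sigma_2$ and $\sigma_1\wedge\sigma_2$ lie in $\H^0(\cN_L(p_1+p_2))$. This space has dimension at most two, by Step 1. So the wedge product has a nonzero kernel on $\bigwedge^2U$. Every element of $\bigwedge^2U$ is decomposable, so two independent elements of $U$ lie in one line subbundle of $L^\lor\otimes E(p_1+p_2)$. That line subbundle has degree at most two, by maximality of $e$. As $g\geq3$, the curve $C$ is hyperelliptic.

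\medskip\noindent
\emph{Step 5. Identification of $E$.}

After twisting $E$ we may assume that $\O_C$ is shared. Then $e=1$, and we have an inclusion $\O_C^{\oplus2}\subset E$ whose determinant vanishes on a divisor $D$ of degree $s+2$. Each point $q$ of $D$ gives a maximal subbundle $L\cong\O_C(q)$, with $\cN_L=\O_C(D-2q)$. Since $h^0(\cN_L)=0$, the divisor $D$ is reduced.

Write $D=p_1+\dots+p_{s+2}$, and let $\lambda_\nu$ be the kernel of $\CC^2\to E_{p_\nu}$. Then $E=E(p,\lambda)$, and $(p,\lambda)$ is interpolating by Proposition~\ref{prop:examples}.
\end{proof}

\begin{rem}
The two values of $s$ left out of (3) are genuine exceptions, on every curve of positive genus. For $s=0$, equality holds exactly for direct sums of two non-isomorphic line bundles of the same degree. For $s=g-1$, it holds for a general bundle, by the classical count $2^g$.
\end{rem}

\section{Higher Rank} \label{section:higherrank}

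When $N>2$, the number of slow steps is no longer determined by the dimension of a component. In this section we bound it from below when $E$ is semistable.

\subsection{Line subsheaves}
We need an estimate for the cohomology of a general twist of $E$. The proof is a convexity argument of the kind used by Raynaud \cite{Ray}.

\begin{lem} \label{lem:generic}
Let $E$ be semistable of rank $N\geq 2$, with $\mu(E)\geq e$. For general $M\in\Pic^{e-g}C$ we have $h^1(M^\lor\otimes E)\leq\binom{N-1}{2}$.
\end{lem}

\begin{proof}
Set $G:=\omega_C\otimes E^\lor$. This is semistable of slope at most $2g-2-e$. Let $h(n)$ be the value of $h^0(G\otimes M)$ for general $M\in\Pic^nC$. By Serre duality we must bound $h(e-g)$.

Let $G_M\subset G$ be the subbundle such that $G_M\otimes M$ is generically generated by $\H^0(G\otimes M)$. For a general pair $(M,p)$, the bundle $M(-p)$ is general of degree $n-1$. So $G_M$ has rank
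$$\rho(n):=h(n)-h(n-1).$$
Since $G_{M(-p)}\subset G_M$, we have $\rho(n-1)\leq\rho(n)$.

Suppose that $G_M$ is a fixed nonzero subbundle $G_0$ for general $M\in\Pic^nC$. Then $h^0(G_0\otimes M)-h^0(G_0\otimes M(-p))=\rk G_0$, so $h^1(G_0\otimes M(-p))=h^1(G_0\otimes M)$. The pair $(M(-p),p)$ is general, and twisting by a general point lowers a nonzero $h^1$. Hence $h^1(G_0\otimes M(-p))=0$. By Riemann--Roch, $\mu(G_0)+n-1\geq g-1$, and semistability gives $n\geq e-g+2$.

Now let $n\leq e-g+1$. The previous paragraph shows that $\rho(n)<N$. It also shows that $\rho(n-1)<\rho(n)$ unless $\rho(n)=0$. Indeed, if $\rho(n-1)=\rho(n)$, then
$$G_M=G_{M(-p)}=G_{M(q-p)}$$
for general $(M,p,q)$. Repeating this $g$ times connects a general pair of points of $\Pic^nC$, so $G_M$ is independent of the general $M$.

Thus $\rho(e-g)\leq N-2$, and $\rho$ drops at each further step until it reaches zero. Therefore $h(e-g)=\sum_{n\leq e-g}\rho(n)\leq\binom{N-1}{2}$.
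\end{proof}

\begin{thm} \label{thm:rankN}
Let $E$ be semistable of rank $N\geq2$ and degree $d$. Let $s=d-Ne\geq0$ and set $r:=s+\binom N2$. Then for every $z\geq0$ the components $Z$ of $\Quot^eE$ satisfy
$$\sum_{\dim Z\geq z}\deg Z\leq N^{r-z}.$$
\end{thm}

\begin{proof}
For general $M\in\Pic^{e-g}C$, Riemann--Roch and Lemma~\ref{lem:generic} give
$$\dim\PP\Hom(M,E)\leq s+N-1+\binom{N-1}{2}=r.$$
Let $Z$ be a component of $\Quot^eE$, and let $W\subset\Quot^{e-g}E$ be the term of its chain reached after $g$ steps. Then $W$ contains $S(-D)$ for all $S\in Z$ and $D\in\Sym^gC$. So $W$ surjects onto $\Pic^{e-g}C$, and $\dim W\leq g+r$.

If $t$ of these $g$ steps are slow, then $\dim W\geq\dim Z+t+2(g-t)$. Hence
$$g\geq t\geq g+\dim Z-r.$$
In particular $\dim Z\leq r$, so we may assume $z\leq r$. Since $\tau(Z)\geq t$, the result follows from \eqref{eq:basic} with $I=\max(0,\,g+z-r)$.
\end{proof}

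\subsection{Subbundles of any rank}

\begin{corollary}
Let $E$ be semistable of rank $N$ and degree $d$, and let $0<k<N$. Set $R:=\binom Nk$ and $s:=kd-Ne\geq 0$. The scheme of subbundles of $E$ of rank $k$ and degree $e$ has at most
$$2\,R^{\,Rs/N+R(R-1)/2}$$
components. In particular, when the maximal subbundles of rank $k$ are finite in number, that number is bounded in terms of $N$ and $s$ alone.
\end{corollary}

\begin{proof}
The bundle $\bigwedge^kE$ is semistable (\cite{HL}, \S3.2) of rank $R$, and $\deg\bigwedge^kE-Re=Rs/N$. Theorem~\ref{thm:rankN} applies to it with $r=Rs/N+\binom R2$.

Let $Y\subset\Quot^e\bigwedge^kE$ be the closed set of subsheaves satisfying the Pl\"ucker relations at every point of $C$. The Pl\"ucker embedding identifies the space of subbundles in the statement with an open subset of $Y$. If $k=1$ or $k=N-1$, there are no relations and the result is immediate. Otherwise $R\geq6$, and $Y$ is cut out by sections of the line bundles $(\cS_p^\lor)^{\otimes2}$, which have class $2a$. Apply Lemma~\ref{lem:bezout} to each component $Z$ of $\Quot^e\bigwedge^kE$. The number of components of $Y$ is at most
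$$\sum_Z2^{\dim Z}\deg Z\leq\sum_{z\geq0}2^zR^{r-z}\leq2R^r.\qedhere$$
\end{proof}

\begin{rem}
Semistability cannot be dropped when $N\geq3$. Let $E_0=E(p,\lambda)$ be as in Proposition~\ref{prop:examples}, with interpolating data and $n\geq3$, and let $P$ be a line bundle of degree $3-n$. Then $E_0\oplus P$ has rank $3$ and degree $3$. It has exactly $2^{n-1}$ line subbundles of degree $1$, although $d-Ne=0$.
\end{rem}

\begin{rem}
A general bundle of rank $N$ with $s=(N-1)(g-1)$ has $N^{1+s/(N-1)}$ maximal line subbundles \cite{Oxb}, \cite{OT}, so exponential growth in $s$ is unavoidable. Theorem~\ref{thm:main} says that for $N=2$ this number bounds every finite count, in every genus. I do not know whether the same is true for semistable bundles of rank $N\geq3$.
\end{rem}

\end{document}
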